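\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\en}{\eta^n_\infty}

\begin{document}

\title[CLT for stationary Fleming--Viot systems in general spaces]{Central Limit Theorem for stationary Fleming--Viot particle systems in general spaces: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
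Leli\`evre, Pillaud-Vivien and Reygner showed that, on a finite space, the stationary empirical measure of a Fleming--Viot particle system has Gaussian fluctuations around the quasistationary distribution $\pi$. We determine when this remains true for a Markov process on a Polish space, with hard or soft killing. The Central Limit Theorem holds for all observables in $L^2(\pi)$ if and only if the Law of Large Numbers holds in $L^1(\pi)$ and the killed semigroup has a spectral gap in $L^2(\pi)$. Without any gap, given the Law of Large Numbers and a second moment condition involving the principal eigenfunction, it holds for an observable if and only if the asymptotic variance is finite. A counterexample shows that this second moment condition cannot be dropped. For Brownian motion in a bounded domain, the Central Limit Theorem holds exactly when no mass escapes to the boundary, hence in every $C^2$ domain. For a subcritical Galton--Watson process, it holds for bounded observables exactly when the offspring law has finite variance.
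\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quasistationary distribution}
Let $(X_t)_{t\geq0}$ be a Markov process in a Polish space $\cD$, killed at a random time $\tau$. The killing may be \emph{soft}, when it occurs at a position-dependent rate, or \emph{hard}, as when a diffusion hits the boundary of a domain. A \emph{quasistationary distribution} (QSD) is a probability measure $\pi$ on $\cD$ such that
\[
 \Pr_\pi(X_t\in\cdot\,,\ t<\tau)=\ee^{-\lambda t}\pi(\cdot),\qquad t\geq0,
\]
for some $\lambda\geq 0$. We fix a QSD and leave aside the case $\lambda=0$, in which there is no killing under $\Pr_\pi$.

\subsection{Fleming--Viot particle system}
In the Fleming--Viot particle system, $n\geq2$ particles move as independent copies of $X$, and a killed particle restarts at once from the position of a uniformly chosen survivor. Let $\en$ be the empirical measure of the particles under a stationary distribution. The Law of Large Numbers (LLN) $\en\to\pi$ is known for diffusions in regular bounded domains~\cite{BHM,Vil11}, finite chains~\cite{AFG}, Galton--Watson processes with exponential moments~\cite{AFGJ}, and softly killed processes under a Lyapunov condition~\cite{CV21}.

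When $\cD$ is finite and $X$ is irreducible, Leli\`evre, Pillaud-Vivien and Reygner~\cite{LPR} proved a Central Limit Theorem (CLT) for $\sqrt n(\en-\pi)$, and they raised the question of general state spaces. This article answers that question with necessary and sufficient conditions, stated in Theorems~\ref{theo:L2} and~\ref{theo:one}.

\section{Notation and main results}

\subsection{Functions and measures}
All functions are Borel, and we set $f(X_t)=0$ for $t\geq\tau$. We write $\mu(f)=\int f\dd\mu$ and $\bar f=f-\pi(f)$. The norm of $L^p(\pi)$ is $\|\cdot\|_p$ for $p<\infty$, the supremum norm is $\|\cdot\|_\infty$, and $L^2_0(\pi)=\{f\in L^2(\pi):\pi(f)=0\}$. Random variables $U_n$ are \emph{tight} if $\limsup_n\Pr(|U_n|>K)\to0$ as $K\to\infty$. The constant $C$ may change from line to line and never depends on $n$.

\subsection{Quasistationary distribution}
The following regularity assumption is in force throughout.
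\begin{enumerate}[label=(Reg),leftmargin=3.5em]
\item $X$ is a strong Markov process for the usual augmentation of its filtration, with Borel transition kernels and c\`adl\`ag paths on $[0,\tau)$, where $\tau>0$. For all $x\in\cD$ and $t>0$, $\Pr_x(\tau=t)=\Pr_x(t<\tau,\ X_{t-}\neq X_t)=0$.
\end{enumerate}
Let $Q_tf(x)=\E_x[f(X_t)]$ and $S_t=\ee^{\lambda t}Q_t$. Since $\pi S_t=\pi$, Jensen's inequality gives
\begin{equation}\label{eq:norms}
 \|S_tf\|_1\leq\|f\|_1,\qquad \|S_tf\|_2^2\leq\ee^{\lambda t}\|f\|_2^2 .
\end{equation}
The semigroup $(S_t)$ is strongly continuous on $L^2(\pi)$, because paths are right-continuous and bounded continuous functions are dense. The \emph{asymptotic variance} of $f\in L^2(\pi)$ is the expression found in~\cite{LPR},
\[
 \sigma^2(f):=\|\bar f\|_2^2+2\lambda\int_0^\infty\|S_t\bar f\|_2^2\,\dd t\in[0,+\infty].
\]
By~\eqref{eq:norms}, $\sigma^2(f)<\infty$ if and only if $\sum_{k\geq0}\|S_k\bar f\|_2^2<\infty$.

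\subsection{Fleming--Viot particle system}
By (Reg), two particles are never killed simultaneously. Killing times may however accumulate, even for Brownian motion in a bounded domain~\cite{LL}. Our second standing assumption ensures that $\en(f)$ is defined for $f\in L^1(\pi)$.
\begin{enumerate}[label=(Stat),leftmargin=3.5em]
\item For each large $n$, we are given a stationary distribution of the system, under which killing times do not accumulate and $\E[\en]\ll\pi$.
\end{enumerate}
Uniqueness is not required. By Lemma~\ref{lem:finite} below, absolute continuity is automatic if $Q_t(x,\cdot)\ll\pi$ for some $t$ and all $x$. This is the case for irreducible chains on countable spaces.

\subsection{Statement of the main results}
The \emph{fluctuation field} is $\xi^n:=\sqrt n(\en-\pi)$. We say that \emph{the CLT holds for} $f\in L^2(\pi)$ if $\sigma^2(f)<\infty$ and $\xi^n(f)$ converges in distribution to $\mathcal N(0,\sigma^2(f))$. When it holds on a vector space of functions, joint convergence follows from the Cram\'er--Wold device. We take the LLN in the form that it has for independent samples from $\pi$.
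\begin{enumerate}[label=(LLN),leftmargin=3.5em]
\item For every $f\in L^1(\pi)$, $\en(f)\to\pi(f)$ in probability.
\end{enumerate}

\begin{theorem}[CLT on $L^2(\pi)$]\label{theo:L2}
The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every $f\in L^2(\pi)$, the sequence $\xi^n(f)$ is tight.
\item The CLT holds for every $f\in L^2(\pi)$.
\item \textup{(LLN)} holds, and there are $C,\gamma>0$ such that $\|S_tf\|_2\leq C\ee^{-\gamma t}\|f\|_2$ for all $f\in L^2_0(\pi)$ and $t\geq0$.
\end{enumerate}
\end{theorem}

For a single observable, a second moment condition can replace the spectral gap.
\begin{enumerate}[label=(H),leftmargin=3.5em]
\item There is a nonnegative $h\in L^2(\pi)$ with $\pi(h)=1$ and $S_th=h$ for all $t$, and there is $g\in L^2(\pi)$ with $g\leq h$, $\pi(g)>0$ and $\sigma^2(g)<\infty$.
\end{enumerate}

\begin{theorem}[CLT for one observable]\label{theo:one}
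Assume \textup{(LLN)} and let $f\in L^2(\pi)$.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma^2(f)=\infty$, then $|\xi^n(f)|\to\infty$ in probability. For bounded $f$, this only requires the LLN for bounded functions.
\item If $\sigma^2(f)<\infty$ and \textup{(H)} holds, then the CLT holds for $f$.
\end{enumerate}
\end{theorem}

Taking $g=h\wedge1$, we see that under (LLN) and with a square integrable eigenfunction $h$, the CLT holds for all bounded functions if and only if they all have a finite asymptotic variance. One might expect (H) to be superfluous, but it is not.

\begin{theorem}[Finite variance alone is not sufficient]\label{theo:counter}
There is a process with bounded killing rate which satisfies \textup{(Reg)}, \textup{(Stat)} and \textup{(LLN)}, has a positive eigenfunction $h=S_th$ in $L^p(\pi)$ for all $p<2$, and admits a bounded function $f$ such that $\sigma^2(f)<\infty$ and $\xi^n(f)$ is not tight.
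\end{theorem}

In practice, (LLN) can be checked from a weighted exponential convergence estimate, for which general criteria are available~\cite{CV23}.
\begin{enumerate}[label=(Exp),leftmargin=3.5em]
\item There are finite functions $V\geq1$ and $h\geq0$, with $\pi(V)<\infty$, and $C,\gamma>0$ such that $|S_tf-\pi(f)h|\leq C\ee^{-\gamma t}V$ on $\cD$ for all $t\geq0$ and $|f|\leq V$.
\end{enumerate}

\begin{theorem}[The exponential case]\label{theo:exp}
Assume \textup{(Exp)}. Then \textup{(LLN)} holds if and only if $\en(V)+1/\en(h)$ is tight. In that case, the CLT holds for every $f\in L^2(\pi)$ with $\sigma^2(f)<\infty$. If $V$ is bounded, then $\sigma^2(f)<\infty$ for every $f\in L^2(\pi)$.
\end{theorem}

For a finite irreducible chain, (Exp) holds with $V=1$ and $\min h>0$. Theorem~\ref{theo:exp} therefore contains the CLT of~\cite{LPR} and the LLN of~\cite{AFG}. It also allows us to treat two classical models.

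\begin{theorem}[Brownian motion]\label{theo:BM}
Let $X$ be a Brownian motion killed on leaving a bounded connected open set $\cD\subset\R^d$, and let $\pi$ have a density proportional to the first Dirichlet eigenfunction. Given stationary distributions, the CLT holds for every $f\in L^2(\pi)$ if and only if the probability measures $\E[\en]$ form a tight family on $\cD$. If $\partial\cD$ is $C^2$, stationary distributions exist and this CLT holds.
\end{theorem}

\begin{theorem}[Galton--Watson processes]\label{theo:GW}
Let $X$ be the size of a population in which each individual is replaced at rate $1$ by $1+\chi$ individuals, where $\E[\chi]=-\lambda<0$ and $\Pr(\chi\geq1)>0$. Let $\tau$ be the extinction time and $\pi$ the Yaglom limit.
\begin{enumerate}[label=(\roman*)]
\item If $\E[\chi^2]<\infty$, each system has a unique stationary distribution, \textup{(LLN)} holds, and the CLT holds for every bounded $f$.
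\item If $\E[\chi^2]=\infty$, then for any sequence of stationary distributions, there is a bounded $f$ such that $\xi^n(f)$ is not tight.
\end{enumerate}
\end{theorem}

On a finite time horizon, the CLT is due to Del Moral and Miclo~\cite{DM} for soft killing, and to C\'erou, Delyon, Guyader and Rousset~\cite{CDGR} for hard killing. Time-uniform error bounds of order $n^{-1/2}$ were obtained in~\cite{Rou,CC,JR} for bounded killing rates under uniform stability assumptions, and~\cite{Rou,CC} also compute the long time limit of the finite time variance. See~\cite{Lyap} for discrete time bounds under Lyapunov conditions. For Brownian motion in a smooth domain, Cardaliaguet, Cirant, Jackson and Souganidis~\cite{CCJS} prove a time-uniform weak error of order $1/n$, and deduce that $\xi^n$ is bounded in mean square in a negative Sobolev space. They also review earlier bounds for hard killing. None of these time-uniform bounds is used here. To our knowledge, no stationary CLT had been proved with hard killing or under the finite variance conditions above, and no converse statement was known. We do not obtain rates of convergence in the CLT, and we do not claim that (H) is necessary.

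\subsection{Sketch of the proof and outline of the article}
Multiplying the empirical measure by a random weight $W_t$, which records the number of killings, makes its mean evolve linearly under $S_t$. Section~\ref{s:unnorm} bounds the deviations from this evolution for as long as $W$ stays bounded.

Section~\ref{s:tight} matches two time scales. If $\sigma^2(f)<\infty$, then $\|S_T\bar f\|_1=o(T^{-1/2})$ by monotonicity, so the initial configuration is forgotten to accuracy $o(n^{-1/2})$ after some time $T=o(n)$. Under (H), the weight remains of order one over any such time. For normalising constants of particle models, the time scale $n$ is familiar under strong mixing assumptions~\cite{BDD}. In our setting, (LLN) converts integrals under $\pi$ into bounds under $\en$.

Section~\ref{s:gauss} identifies the limit and proves Theorems~\ref{theo:L2}, \ref{theo:one} and~\ref{theo:exp}. The other three theorems are proved in Section~\ref{s:ex}. The standard results that we quote are stated as propositions in Appendix~\ref{app}.

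\section{The unnormalised empirical measure}\label{s:unnorm}

\subsection{Definition}
From now on, the system $(X^1_t,\ldots,X^n_t)_{t\geq0}$ is stationary, and $n$ is often omitted from the notation. Its empirical measure $\eta_t$ has the law of $\en$ for each $t$. Let $(\cF_t)$ be its filtration and $\E_0=\E[\,\cdot\,|\cF_0]$. Let $t_1<t_2<\cdots$ be the killing times and $B_t$ their number in $[0,t]$. We set
\[
 \kappa:=1-\frac1n,\qquad \rho_t:=\kappa^{B_t},\qquad W_t:=\ee^{\lambda t}\rho_t,\qquad \Gamma_t:=W_t\eta_t .
\]

\subsection{Martingale decomposition}\label{ss:mart}
The decomposition below comes from~\cite{Vil14,CDGR}. We give the details because we need it for arbitrary initial configurations, with a bound that does not involve $\|f\|_\infty$.

Fix $T>0$ and a bounded $f$, and let $u_t=Q_{T-t}f$ for $t\leq T$. By the strong Markov property, $(u_t(X_t))_{t\leq T}$ is the optional projection of $f(X_T)$, hence a c\`adl\`ag martingale. By (Reg), its value at a fixed time is measurable with respect to the strict past, so it has no fixed time of discontinuity. The martingales attached to independent copies of $X$ therefore have no common jump. As they are orthogonal, their covariation vanishes.

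In the particle system, put $u^i_t=u_t(X^i_t)$ and $m^i_t=u^i_t-u^i_0-\sum u^i_{t_k}$, where the sum runs over the killing times $t_k\leq t$ of particle $i$. Thus $m^i$ records the drop to $0$ at a killing, but not the relocation. Applying the previous paragraph between successive killing times shows that the $m^i$ are local martingales without common jumps, and that $[m^i,m^j]=0$ for $i\neq j$.

Let $\eta^\circ_k$ be the empirical measure of the $n-1$ survivors at time $t_k$. Let $\mathcal G_k$ contain all the information up to $t_k$, except for the new position $x_k$ of the killed particle. Given $\mathcal G_k$, the point $x_k$ has law $\eta^\circ_k$, and $\eta_{t_k}$ has mean $\eta_k^\circ$. Put
\[
 \zeta_k=u_{t_k}(x_k)-\eta_k^\circ(u_{t_k}),\qquad r_t=\sum_{t_k\leq t}\zeta_k ,
\]
and define $r'$ in the same way from $u^2$. These are local martingales orthogonal to the $m^i$. The relocation changes the sum $U$ of $u_{t_k}$ over the survivors into $U/\kappa+\zeta_k$, and it multiplies $\rho$ by $\kappa$. Hence $Z_t:=\rho_t\eta_t(u_t)$ satisfies
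\begin{equation}\label{eq:Z}
 \dd Z_t=\frac{\rho_{t-}}n\Big(\sum_i\dd m^i_t+\kappa\,\dd r_t\Big).
\end{equation}
So $Z$ is a bounded martingale, with jumps at most $4\|f\|_\infty/n$. In the same way, It\^o's formula shows that $Y_t:=\rho_t\eta_t(u_t^2)$ satisfies $Y_t=Y_0+A_t+N_t$, where $A_0=N_0=0$ and
\[
 \dd A_t=\frac{\rho_{t-}}n\sum_i\dd[m^i]_t,\qquad
 \dd N_t=\frac{\rho_{t-}}n\Big(2\sum_iu^i_{t-}\dd m^i_t+\kappa\,\dd r'_t\Big).
\]
Stopping at $t_k$ and letting $k\to\infty$ gives $\E_0[A_T]=\E_0[Y_T]-Y_0\leq\|f\|^2_\infty$. Since $\sum_{k\geq1}\kappa^k\leq n$, orthogonality yields
\begin{equation}\label{eq:N}
 \E_0\big[[N]_T\big]\leq 5\|f\|_\infty^4/n .
\end{equation}
In particular, $N$ is a martingale and $Y$ is a submartingale.

\subsection{Moment estimates}

\begin{lemma}[Fixed time]\label{lem:finite}
Let $T>0$, $p\in[1,2]$ and $f$ be such that $\eta_0(S_T|f|)<\infty$. Then $\E_0[\Gamma_T(f)]=\eta_0(S_Tf)$ and
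\[
 \E_0\big[|\Gamma_T(f)-\eta_0(S_Tf)|^p\big]\leq4\big(\ee^{\lambda T}/n\big)^{p-1}\eta_0(S_T|f|^p).
\]
\end{lemma}

\begin{proof}
For bounded $f$, the identity is the martingale property of $Z$. It extends by monotone convergence. For bounded $f$ again, \eqref{eq:Z} gives
\[
 \E_0[(Z_T-Z_0)^2]\leq\frac{\E_0[A_T]}n+\frac1{n^2}\sum_{k\geq1}\kappa^{2k}\E_0\big[\eta^\circ_k(u_{t_k}^2)\ind{t_k\leq T}\big].
\]
The $k$-th term of the sum equals $\kappa^k\E_0[Y_{t_k}\ind{t_k\leq T}]$, which is at most $\kappa^k\E_0[Y_T]$. Moreover $\E_0[Y_T]=\eta_0(Q_Tf^2)$. Thus the linear map $f\mapsto\rho_T\eta_T(f)-\eta_0(Q_Tf)$, from $L^p(\eta_0Q_T)$ to $L^p(\Pr(\cdot|\cF_0))$, has norm at most $2n^{-1/2}$ for $p=2$. It has norm at most $2$ for $p=1$. By the Riesz--Thorin Theorem, its norm is at most $2n^{-(p-1)/p}$. Multiplying by $\ee^{\lambda T}$ completes the proof.
\end{proof}

For $M\geq1$, let $\theta$ be the first integer $k$ such that $W_k>M$. For an integer $T$ and $f\in L^1(\pi)$, set
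\[
 \Delta_T(f):=\Gamma_{T\wedge\theta}(S_{T-T\wedge\theta}f)-\eta_0(S_Tf).
\]

\begin{lemma}[Long times]\label{lem:long}
For $p\in[1,2]$,
\[
 \E_0\big[|\Delta_T(f)|^p\big]\leq8\big(\ee^\lambda M/n\big)^{p-1}\sum_{k=1}^T\eta_0\big(S_k|S_{T-k}f|^p\big).
\]
\end{lemma}

\begin{proof}
Write $\Delta_T(f)=\sum_{k=1}^Td_k$, with $d_k=\ind{k\leq\theta}(\Gamma_k(S_{T-k}f)-\Gamma_{k-1}(S_{T-k+1}f))$. We have $W_{k-1}\leq M$ on $\{k\leq\theta\}$. The Markov property and Lemma~\ref{lem:finite} therefore give $\E[d_k|\cF_{k-1}]=0$ and
\[
 \E\big[|d_k|^p\big|\cF_{k-1}\big]\leq4\big(\ee^\lambda M/n\big)^{p-1}\,\Gamma_{k-1}\big(S_1|S_{T-k}f|^p\big).
\]
Take $\E_0$, use Lemma~\ref{lem:finite} again, and apply Proposition~\ref{prop:mart}(i).
\end{proof}

\section{Tightness of the fluctuation field}\label{s:tight}

\subsection{Domination by the QSD}

\begin{lemma}[Uniform domination]\label{lem:dom}
Assume \textup{(LLN)}. For each $\delta>0$, there is $K$ such that $\Pr(\en(f)>K\pi(f))\leq\delta$ for all $n$ and all $f\geq0$.
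\end{lemma}

\begin{proof}
The case $\pi(f)=0$ follows from (Stat). If the claim fails, there are $\delta>0$, integers $n_k$ and functions $f_k\geq0$ with $\pi(f_k)=1$ and $\Pr(\eta^{n_k}_\infty(f_k)>4^k)>\delta$. The integrable function $f=\sum_k2^{-k}f_k$ then satisfies $\Pr(\eta_\infty^{n_k}(f)>2^k)>\delta$ for all $k$. This is impossible, since the variables $\en(f)$ are finite and converge in probability.
\end{proof}

\subsection{Control of the weight}
We call a sequence of integers $(T_n)$ \emph{admissible} if $\max_{k\leq T_n}W_k+1/W_{T_n}$ is tight, the maximum being taken over integers.

\begin{lemma}[Admissible horizons]\label{lem:adm}
Let $p\in(1,2]$, $c>0$ and $g,h\in L^1(\pi)$ be such that $h\geq0$, $S_th=h$ for all $t$, and $g\leq ch$. Put
\[
 \Phi:=h^p+\sum_{k\geq0}|S_k(1-g)|^p .
\]
Assume that $\en(\Phi)+1/\en(h)$ is tight, and that $n^{1-p}\sum_{k=1}^{T_n}\en(S_k\Phi)\to0$ in probability. Then $(T_n)$ is admissible.
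\end{lemma}

\begin{proof}
Fix $M$ and write $T=T_n$. Summing the bounds of Lemma~\ref{lem:long} gives
\[
 \E_0\Big[|\Delta_T(h)|^p+\sum_{k=1}^T|\Delta_k(1-g)|^p\Big]\leq8\big(\ee^\lambda M/n\big)^{p-1}\sum_{k=1}^T\eta_0(S_k\Phi).
\]
Hence $R_n:=|\Delta_T(h)|+\max_{k\leq T}|\Delta_k(1-g)|$ tends to $0$ in probability. By Jensen's inequality, $\eta_0(h)$ and all the $|\eta_0(S_k(1-g))|$ are at most $\eta_0(\Phi)^{1/p}$. On the event $\{\theta=k\}$, with $k\leq T$, we thus have
\[
 M<W_k\leq c\,\Gamma_k(h)+\Gamma_k(1-g)\leq(c+1)\big(\eta_0(\Phi)^{1/p}+R_n\big).
\]
It follows that $\limsup_n\Pr(\theta\leq T)\to0$ as $M\to\infty$, that is, $\max_{k\leq T}W_k$ is tight.

On $\{\theta>T\}$, we have $W_T\,\eta_T(h)\geq\eta_0(h)-R_n$. By stationarity, both $\eta_T(h)$ and $1/\eta_0(h)$ are tight, and therefore so is $1/W_T$.
\end{proof}

\subsection{The contribution of the remote past}

\begin{lemma}[Tightness]\label{lem:tight}
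Assume \textup{(LLN)}. Let $f\in L^2_0(\pi)$ satisfy $\sigma^2(f)<\infty$, and suppose that $\sqrt n\|S_{T_n}f\|_1\to0$ for some admissible $(T_n)$. Then $\xi^n(f)$ is tight and, for all $\epsilon>0$,
\[
 \lim_{j\to\infty}\limsup_{n\to\infty}\Pr(|\xi^n(S_jf)|>\epsilon)=0,
\]
where $j$ ranges over the integers.
\end{lemma}

\begin{proof}
Fix $\delta>0$, take $K$ from Lemma~\ref{lem:dom}, and write $T=T_n$. Choose $M$ so that, for large $n$, the event $\{\theta>T,\ W_T\geq1/M\}$ has probability at least $1-\delta$. On this event,
\[
 |\eta_T(S_jf)|\leq M\big(\eta_0(|S_{T+j}f|)+|\Delta_T(S_jf)|\big).
\]
By Lemmas~\ref{lem:dom} and~\ref{lem:long}, \eqref{eq:norms} and the identity $\pi S_k=\pi$, there is an $\cF_0$-measurable event of probability at least $1-2\delta$ on which
\[
 \eta_0(|S_{T+j}f|)\leq K\|S_Tf\|_1,\qquad
 n\,\E_0[\Delta_T(S_jf)^2]\leq8\ee^\lambda MK\sum_{k\geq j}\|S_kf\|_2^2 .
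\]
Chebyshev's inequality now gives
\[
 \limsup_{n\to\infty}\Pr(|\xi^n(S_jf)|>\epsilon)\leq3\delta+\frac{32\ee^\lambda M^3K}{\epsilon^2}\sum_{k\geq j}\|S_kf\|_2^2 .
\]
As $M$ and $K$ do not depend on $j$ or $\epsilon$, both claims follow.
\end{proof}

\section{Asymptotic normality of the fluctuation field}\label{s:gauss}

\subsection{A conditional CLT}
For $f\in L^2_0(\pi)$ and $T>0$, define $G^n_T(f)$ by
\begin{equation}\label{eq:G}
 W_T\sqrt n\,\eta_T(f)=\sqrt n\,\eta_0(S_Tf)+G^n_T(f),
\end{equation}
and set $v_T(f):=\|f\|_2^2-\|S_Tf\|_2^2+2\lambda\int_0^T\|S_tf\|_2^2\,\dd t$. The next lemma is a conditional version of the CLT of~\cite{CDGR}, and its proof follows the same martingale method.

\begin{lemma}[Fixed time fluctuations]\label{lem:cond}
Let $f\in L^2_0(\pi)$. Assume either \textup{(LLN)}, or that $f$ is bounded and the LLN holds for bounded functions. Then, in probability, $W_T\to1$ and the conditional law of $G^n_T(f)$ given $\cF_0$ converges weakly to $\mathcal N(0,v_T(f))$. Moreover, $v_T(f)\geq\lambda\int_0^T\|S_tf\|_2^2\,\dd t$.
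\end{lemma}

\begin{proof}
Limits of random quantities are in probability. In Steps~1 to~3, $f$ is bounded and we use the notation of Subsection~\ref{ss:mart}.

\emph{Step~1.} By Lemma~\ref{lem:finite}, $\rho_t\eta_t(\phi)\to\ee^{-\lambda t}\pi(\phi)$ for each $t$ and each bounded $\phi$. Thus $W_T\to1$. By monotonicity, $\rho_t\to\ee^{-\lambda t}$ and $B_t/n\to\lambda t$ uniformly on $[0,T]$. Also $Y_t\to y(t):=\ee^{-\lambda t}\|u_t\|_2^2$, which is continuous in $t$.

By~\eqref{eq:N} and Doob's inequality, $N\to0$ uniformly. Hence the nondecreasing process $A$ converges to $y-y(0)$ pointwise, and so uniformly. It follows that $y$ is nondecreasing and that $Y\to y$ uniformly. Finally, $Z_0\to\pi(Q_Tf)=0$, so $Z\to0$ uniformly by Lemma~\ref{lem:finite} and Doob's inequality.

\emph{Step~2.} By~\eqref{eq:Z},
\[
 n[Z]_t=\int_0^t\rho_{s-}\dd A_s+\frac1n\sum_{t_k\leq t}\Big(\kappa^{2k}\zeta_k^2+2\kappa^{2k-1}\zeta_k\sum_i(m^i_{t_k}-m^i_{t_k-})\Big).
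\]
The $k$-th summand is bounded by $C\kappa^{2k}$, and its conditional mean given $\mathcal G_k$ is $\kappa^{2k}\Var_{\eta_k^\circ}(u_{t_k})$. Replacing each summand by this mean creates a martingale error of variance $O(1/n)$. Next, $\eta_k^\circ$ is within $O(1/n)$ of $\eta_{t_k}$ in total variation, and $\kappa^{2k}\Var_{\eta_{t_k}}(u_{t_k})=\rho_{t_k}Y_{t_k}-Z_{t_k}^2$. Step~1 therefore gives
\[
 n[Z]_t\to\int_0^t\ee^{-\lambda s}\dd y(s)+\lambda\int_0^t\ee^{-\lambda s}y(s)\,\dd s .
\]
We have $\ee^{2\lambda T}y(s)=\ee^{\lambda s}\|S_{T-s}f\|_2^2$. Take $t=T$ and multiply by $\ee^{2\lambda T}$. The second term becomes $\lambda\int_0^T\|S_sf\|_2^2\dd s$, the first is nonnegative, and an integration by parts shows that their sum is $v_T(f)$.

\emph{Step~3.} Note that $G^n_T(f)=\ee^{\lambda T}\sqrt n(Z_T-Z_0)$. Condition on any events $E_n\in\cF_0$ whose probabilities are bounded away from $0$, possibly along a subsequence. The martingale property and the limit of Step~2 are preserved, so Proposition~\ref{prop:mart}(ii) shows that the law of $G^n_T(f)$ given $E_n$ converges to $\mathcal N(0,v_T(f))$. For bounded continuous $\psi$, apply this to the events on which $\E_0[\psi(G^n_T(f))]$ exceeds the Gaussian mean of $\psi$ by $\epsilon$. Their probabilities must tend to $0$. The same argument for $-\psi$ proves the conditional convergence.

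\emph{Step~4.} Under (LLN), approximate $f\in L^2_0(\pi)$ by a bounded $f'\in L^2_0(\pi)$. By Lemma~\ref{lem:finite},
\[
 \E_0\big[(G^n_T(f)-G^n_T(f'))^2\big]\leq4\ee^{\lambda T}\eta_0\big(S_T(f-f')^2\big)\to4\ee^{\lambda T}\|f-f'\|_2^2 .
\]
Since $v_T$ and its lower bound are continuous on $L^2_0(\pi)$, the result extends to $f$.
\end{proof}

\begin{lemma}[Identification of the limit]\label{lem:clt}
Under the assumptions of Lemma~\ref{lem:tight}, the CLT holds for $f$.
\end{lemma}

\begin{proof}
By~\eqref{eq:G} and stationarity, for every integer $j\geq1$, $\xi^n(f)$ has the law of
\[
 W_j^{-1}G^n_j(f)+W_j^{-1}\sqrt n\,\eta_0(S_jf).
\]
As $n\to\infty$, $W_j\to1$ and the first term converges in distribution to $\mathcal N(0,v_j(f))$. By Lemma~\ref{lem:tight}, the second term vanishes in probability when $n\to\infty$ and then $j\to\infty$. Finally $v_j(f)\to\sigma^2(f)$, because $\|S_jf\|_2\to0$.
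\end{proof}

\subsection{Proof of Theorem~\ref{theo:one}}
We may assume that $\pi(f)=0$.

(i) By Lemma~\ref{lem:cond}, $v_T(f)\to\infty$ as $T\to\infty$. Weak convergence to a nondegenerate Gaussian law is uniform over intervals, and $\eta_0(S_Tf)$ is $\cF_0$-measurable. So~\eqref{eq:G} gives, for every $K$ and all large $T$,
\[
 \limsup_n\Pr(|\xi^n(f)|\leq K)\leq\limsup_n\Pr\big(|\sqrt n\,\eta_0(S_Tf)+G^n_T(f)|\leq2K\big)\leq\frac{2K}{\sqrt{v_T(f)}}.
\]
It remains to let $T\to\infty$.

(ii) Since $\|S_tf\|_1$ is nonincreasing,
\[
 \frac t2\|S_tf\|_1^2\leq\int_{t/2}^t\|S_sf\|_2^2\,\dd s\longrightarrow0\qquad\text{as }t\to\infty.
\]
We can therefore choose integers $T_n=o(n)$ with $n\|S_{T_n}f\|_1^2\to0$. Apply Lemma~\ref{lem:adm} with $p=2$ and the functions $h$ and $g/\pi(g)$ given by (H). Then $\pi(\Phi)<\infty$, so $\en(\Phi)+1/\en(h)$ is tight by (LLN). The function $n^{-1}\sum_{k=1}^{T_n}S_k\Phi$ has integral $T_n\pi(\Phi)/n\to0$ under $\pi$, so Lemma~\ref{lem:dom} provides the remaining hypothesis. Thus $(T_n)$ is admissible, and Lemma~\ref{lem:clt} applies. \qed

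\subsection{Proof of Theorem~\ref{theo:L2}}
Clearly (ii) implies (i).

Assume (iii). Then $\sigma^2$ is finite on $L^2(\pi)$. For $s\leq1$, we have
\[
 \|S_{t+s}1-S_t1\|_2=\|S_t(S_s1-1)\|_2\leq C\ee^{-\gamma t}.
\]
So $S_t1$ converges in $L^2(\pi)$ to some $h\geq0$ with $\pi(h)=1$ and $S_th=h$. Hence (H) holds with $g=h$, and Theorem~\ref{theo:one} gives (ii).

Assume (i), and realise all the $\en$ on one probability space. By (Stat), each $\xi^n$ is a continuous linear map from $L^2(\pi)$ to the space of random variables, equipped with convergence in probability. By Proposition~\ref{prop:fa}(i), $\xi^n(f_n)\to0$ in probability whenever $\|f_n\|_2\to0$.

Let $f\in L^1(\pi)$. By dominated convergence, both $n^{-1/2}f\ind{|f|\leq n}$ and $\sqrt n\,\ind{|f|>n}$ tend to $0$ in $L^2(\pi)$. Therefore, in probability,
\[
 \en(f\ind{|f|\leq n})\to\pi(f),\qquad n\,\en(|f|>n)\to0 .
\]
The last quantity is an integer, so it vanishes with probability tending to $1$. This proves (LLN). Theorem~\ref{theo:one}(i) now shows that $\sigma^2$ is finite on $L^2_0(\pi)$, and Proposition~\ref{prop:fa}(ii) gives the exponential decay in (iii). \qed

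\subsection{Proof of Theorem~\ref{theo:exp}}
Taking $f=1$ and $f=V$ in (Exp) shows that $\pi(h)=1$, $h\leq CV$ and $\sup_tS_tV\leq CV$. Dominated convergence gives $S_th=h$. The tightness condition is thus necessary for (LLN). We assume it in Steps~1 to~3.

\emph{Step~1.} We show that $T_n=\lceil(\log n)^2\rceil$ is admissible. Decrease $\gamma$ so that $p:=1+\gamma/\lambda\leq2$, and let $g=(h\wedge1)/\pi(h\wedge1)$. Put $s(x)=\log V(x)/(\lambda+\gamma)$, so that $\ee^{\lambda s}=\ee^{-\gamma s}V=V^{1/p}$. By (Exp) and the bound $S_t1\leq\ee^{\lambda t}$,
\begin{align*}
 h&\leq\ee^{\lambda s}+C\ee^{-\gamma s}V\leq CV^{1/p},\\
 |S_k(1-g)|&\leq C\min(\ee^{\lambda k},\ee^{-\gamma k}V)\leq CV^{1/p}\ee^{-\gamma|k-s|}.
\end{align*}
Hence $S_k\Phi\leq CV$ for all $k\geq0$. Since $n^{1-p}T_n\to0$, Lemma~\ref{lem:adm} applies.

\emph{Step~2.} We prove (LLN). For bounded $f$ and fixed $t$, Lemma~\ref{lem:finite} and (Exp) give, up to errors vanishing in probability,
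\[
 W_t|\eta_t(\bar f)|\leq C\ee^{-\gamma t}\|f\|_\infty\eta_0(V),\qquad W_t\geq\eta_0(h)-C\ee^{-\gamma t}\eta_0(V).
\]
Letting $n\to\infty$ and then $t\to\infty$ proves the LLN for bounded functions.

Now let $f\geq0$ be integrable and $T=T_n$. Each particle has mass $1/n$, so $\eta_T(f)\wedge1\leq\Gamma_T(f\wedge n)/W_T$. Moreover,
\[
 \E_0[\Gamma_T(f\wedge n)]=\eta_0(S_T(f\wedge n))\leq C\eta_0(V)\big(\pi(f)+n\ee^{-\gamma T}\big).
\]
Both $\eta_0(V)$ and $1/W_T$ are tight. For each $\epsilon\in(0,1)$, we deduce that $\limsup_n\Pr(\en(f)>\epsilon)\leq\epsilon$ as soon as $\pi(f)$ is small enough. Truncation then gives (LLN).

\emph{Step~3.} For $f\in L^2_0(\pi)$, splitting $f$ according to whether $|f|\leq n$ gives
\[
 \|S_{T_n}f\|_1\leq2\|f\|_2^2/n+Cn\ee^{-\gamma T_n}=o(n^{-1/2}).
\]
If $\sigma^2(f)<\infty$, the CLT follows from Lemma~\ref{lem:clt}.

\emph{Step~4.} If $V$ is bounded, the operator $f\mapsto S_tf-\pi(f)h$ has norm at most $C\ee^{-\gamma t}$ on $L^\infty(\pi)$ and at most $2$ on $L^1(\pi)$. By the Riesz--Thorin Theorem, its norm on $L^2(\pi)$ is at most $C\ee^{-\gamma t/2}$. So $\sigma^2$ is finite on $L^2(\pi)$. \qed

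\begin{remark}[Slow mixing]
Theorem~\ref{theo:one} goes beyond exponential mixing. Let $(P_t)$ be a conservative semigroup satisfying (Reg), with a unique invariant probability $\pi$ and $\|P_t\bar f\|_1\to0$ for bounded $f$. Kill the process at constant rate $\lambda$. Then $S_t=P_t$, and (H) holds with $g=h=1$. Ancestral lines are copies of the conservative process, so $\E[\en]=\pi$ under any stationary distribution. Lemma~\ref{lem:finite} gives $W_t\to1$ and $\eta_t(\bar f)-\eta_0(P_t\bar f)\to0$ for bounded $f$, and (LLN) follows. The CLT thus holds for $f\in L^2(\pi)$ exactly when $\int_0^\infty\|P_t\bar f\|_2^2\,\dd t<\infty$. For reversible processes, this is the condition of Kipnis and Varadhan~\cite{KV}.
\end{remark}

\section{Two examples and a counterexample}\label{s:ex}

\subsection{Proof of Theorem~\ref{theo:BM}}
For $t>0$, the operator $Q_t$ has a bounded symmetric kernel, so it is compact and self-adjoint on $L^2(\cD,\dd x)$. Its top eigenvalue is simple, with a positive, bounded and continuous eigenfunction, of which $h$ is a multiple. Since $Q_1$ is bounded from $L^2(\cD,\dd x)$ to the bounded functions, the spectral decomposition gives (Exp) with $V=1$. It also shows that $\Pr_x(\tau>t)$ is continuous in $t>0$, which yields (Reg). Moreover $Q_t(x,\cdot)\ll\pi$.

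If $F\subset\cD$ is compact and $\E[\en(\cD\setminus F)]\leq\epsilon$, then $\en(h)\geq\frac12\min_Fh$ with probability at least $1-2\epsilon$. Tightness of the mean measures therefore implies that of $1/\en(h)$, and Theorem~\ref{theo:exp} applies. Conversely, the CLT implies that $\E[\en]\to\pi$ weakly, so these measures are tight. For a $C^2$ boundary, Villemonais~\cite[Section~2]{Vil11} proves that killing times do not accumulate, that each system has a unique stationary distribution, and that the measures $\E[\en]$ are tight on $\cD$. \qed

\subsection{Proof of Theorem~\ref{theo:GW}}
Here $\cD=\{1,2,\ldots\}$, the chain is irreducible, and the Yaglom limit is a QSD with rate $\lambda$~\cite[Chapter~III]{AN}. Let $\iota(x)=x$, so that $S_t\iota=\iota$, and let $m_2=\E[\chi^2]$. Steps~1 and~2 prove (i), and Step~3 proves (ii).

\emph{Step~1.} We use the Lyapunov function of~\cite{AFGJ}, namely $\Psi=\sum_ix_i^2/\Sigma$ with $\Sigma=\sum_ix_i$. Split each transition into a move $x_i\to x_i+\chi$ and, if this move reaches $0$, a relocation. Since $\Sigma\geq2$ and $\chi\geq-1$, the moves contribute
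\[
 \sum_ix_i\,\E\Big[\frac{2x_i\chi+\chi^2-\Psi\chi}{\Sigma+\chi}\Big]
 =\E\Big[\frac{\Sigma(\Psi\chi+\chi^2)}{\Sigma+\chi}\Big]\leq-\lambda\Psi+2m_2
\]
to the drift of $\Psi$. With $\Psi$ and $\Sigma$ now computed on the survivors, a relocation onto $x_j$ changes $\Psi$ by
\[
 \frac{x_j(x_j-\Psi)}{\Sigma+x_j}\leq\frac{x_j(x_j-\Psi)}{\Sigma+\Psi},
\]
and the right-hand side sums to $0$ over $j$. As $\Psi\geq\Sigma/n$, Proposition~\ref{prop:drift} provides a unique stationary distribution, under which $\E[\Psi]\leq2m_2/\lambda$. Hence $\en(\iota^2)=\Psi\Sigma/n\leq\Psi^2$ is tight.

\emph{Step~2.} The semigroup $P_t\phi=S_t(\iota\phi)/\iota$ is conservative and irreducible, and its generator maps $\iota$ to $m_2-\lambda\iota$. Proposition~\ref{prop:drift} gives $P_t\iota\leq\ee^{-\lambda t}\iota+m_2/\lambda$. It also gives (Exp), with $V=\iota^2$ and $h$ proportional to $\iota$. Since $h$ is bounded below, Step~1 and Theorem~\ref{theo:exp} yield (LLN).

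Let $f$ be bounded and centered, and let $s=(\log x)/\lambda$. For $t\leq s$ we use $|S_tf(x)|\leq\ee^{\lambda t}\|f\|_\infty$, and for $t\geq s$,
\[
 |S_tf(x)|\leq C\ee^{-\gamma(t-s)}S_sV(x)=C\ee^{-\gamma(t-s)}xP_s\iota(x)\leq Cx\ee^{-\gamma(t-s)}.
\]
Thus $\int_0^\infty(S_tf)^2\dd t\leq CV$. So $\sigma^2(f)<\infty$, and Theorem~\ref{theo:exp} gives the CLT.

\emph{Step~3.} Suppose that $\xi^n(f)$ is tight for all bounded $f$. We show that $m_2<\infty$. The LLN holds for bounded functions, so Theorem~\ref{theo:one}(i), applied to $S_11-1$, gives $\sum_k\|S_{k+1}1-S_k1\|_2^2<\infty$.

Let $\alpha_k=\Pr_1(\tau>k)$, so that $Q_k1(x)=1-(1-\alpha_k)^x$. Choose $K$ such that $c:=\ee^\lambda(1-\ee^{-K})-1>0$. For $x\geq K/\alpha_{k+1}$, we have $S_{k+1}1(x)-S_k1(x)\geq c\,\ee^{\lambda k}$. Therefore
\begin{equation}\label{eq:tail}
 \sum_k\ee^{2\lambda k}\pi(\iota\geq K/\alpha_k)<\infty .
\end{equation}
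On the other hand, for $r\in\{1,2\}$,
\begin{equation}\label{eq:mom}
 \pi(\iota^r)\leq K^r+\sum_{k\geq0}(K/\alpha_{k+1})^r\,\pi(\iota\geq K/\alpha_k).
\end{equation}
By monotone convergence, $\alpha_{k+1}/\alpha_k=\E_1[1-(1-\alpha_k)^{X_1}]/\alpha_k\to\ee^{-\lambda}$. So \eqref{eq:tail} and~\eqref{eq:mom} give $\pi(\iota)<\infty$. Then $\ee^{-\lambda k}=\pi(Q_k1)\leq\pi(\iota)\alpha_k$, and the same two estimates give $\pi(\iota^2)<\infty$. Since $\pi S_1=\pi$ and $\pi(\{1\})>0$, we get $\E_1[X_1^2]<\infty$. Given that the first branching occurs before time $1$ and produces $1+\chi$ individuals, the mean of $X_1$ is at least $\ee^{-\lambda}(1+\chi)$. Hence $m_2<\infty$. \qed

\subsection{Proof of Theorem~\ref{theo:counter}}
The process carries neutral signs, which are redrawn only during rare excursions free of killing. These excursions have enough weight in $S_t$ to make the variance finite. For suitable $n$, however, the particles acquire a common sign before any of them starts such an excursion.

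\emph{Step~1: positions.} For $k\geq1$, let
\[
 \ell_k=10^{3^k},\qquad a_k=\ell_k\ee^{-2\ell_k},\qquad q=1+\sum_ka_k(\ee^{\ell_k}-1).
\]
Then $q-1\leq\sum_ka_k\ee^{3\ell_k/2}\leq1/100$. Let $\cD_0$ be the star, with its path metric, made of a point $o$ and segments $I_k$ of length $\ell_k$ attached to $o$. Let $y$ be the distance to $o$, which ranges over $(0,\ell_k]$ on $I_k$. On a segment, the process moves towards $o$ at unit speed. At $o$, it is killed at rate $q$, and it jumps to the far end of $I_k$ at rate $a_k$.

The generator maps $\ee^y$ to $-\ee^y$. The associated Doob transform has no killing and enters $I_k$ at rate $a_k\ee^{\ell_k}$. Proposition~\ref{prop:drift} applies to it with $U=\ee^{y/2}$. Hence (Exp) holds with $\lambda=1$, $V=\ee^{3y/2}$, $h\propto\ee^y$ and the QSD
\[
 \pi_0\propto\delta_o+\sum_ka_k\ee^{\ell_k-y}\mathbf 1_{I_k}\,\dd y .
\]
In particular, $h\in L^p(\pi_0)$ for all $p<2$.

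In the particle system, entries into $I_k$ are dominated by a Poisson process of rate $na_k$, and $I_k$ is empty if there has been no entry in the last $\ell_k$ units of time. Since $\sum_ka_k\ell_k<\infty$, there are arbitrarily early times at which this forces all the particles to be at $o$. So Poisson clocks indexed by $\R$ define a stationary system. Each particle is copied at rate at most $q$, so $\E[\en]\leq a_k\ee^{q(\ell_k-y)}\dd y$ on $I_k$. This gives (Stat) and $\sup_n\E[\en(V)]<\infty$. By Theorem~\ref{theo:exp}, the positions satisfy (LLN).

\emph{Step~2: signs.} Let $\cD=\cD_0\times\{-1,1\}^{\{1,2,\ldots\}}$, with sign coordinates $\omega_k$. While the position is in $I_j$, each of $\omega_1,\ldots,\omega_j$ is independently redrawn at rate $1$ from the uniform law. Signs do not change otherwise. Then (Reg) holds, and $\pi=\pi_0\otimes\mu$ is a QSD, where $\mu$ is the uniform product measure. The eigenfunction $h$ is unchanged.

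We have $S_t\omega_k=\omega_k\psi^k_t$, where $\ee^{-t}\psi_t^k$ is the survival probability of the position process with additional killing at rate $1$ on $\bigcup_{j\geq k}I_j$. Let $L^k$ be the generator of that process, and let $\epsilon=a_k\ee^{\ell_k}/4$. Define $\phi_k\geq1$ by $\phi_k(o)=1$, $\phi_k=\ee^{(1+\epsilon)y}$ on $I_j$ for $j<k$, and $\phi_k=\ee^{\epsilon y}$ on $I_j$ for $j\geq k$. The function $(L^k+1+\epsilon)\phi_k$ vanishes on the segments, and its value at $o$ is
\[
 \epsilon+\sum_{j<k}a_j\ee^{\ell_j}(\ee^{\epsilon\ell_j}-1)+\sum_{j\geq k}a_j(\ee^{\epsilon\ell_j}-\ee^{\ell_j})\leq\epsilon+\epsilon-2\epsilon=0,
\]
where we have used $\epsilon\ell_k\leq1$. Hence $\psi^k_t\leq\ee^{-\epsilon t}\phi_k$. Furthermore,
\[
 \pi_0(\phi_k^2)\leq C\Big(1+\sum_{j<k}a_j\ee^{2\ell_j}\Big)\leq C\ell_k^{1/3},
\]
so that $\sigma^2(\omega_k)\leq C\ell_k^{-2/3}\ee^{\ell_k}$. Set $c_k=\ell_k^{3/10}\ee^{-\ell_k/2}$ and $f=\sum_kc_k\omega_k$. This function is bounded and centered. For each $t$, the functions $S_t\omega_k$ are orthogonal in $L^2(\pi)$, so
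\[
 \sigma^2(f)=\sum_kc_k^2\sigma^2(\omega_k)\leq C\sum_k\ell_k^{-1/15}<\infty .
\]

\emph{Step~3: the LLN.} In the stationary system, there are arbitrarily early time intervals during which all the particles lie in $I_k$ and all redraw $\omega_k$. We may thus define each sign by the last draw along the ancestral line, which gives a stationary system on $\cD^n$. Its law is invariant under flipping $\omega_k$ for all the particles. Given the positions, the sign sequence of each particle has law $\mu$.

It follows that (Stat) holds and that, for $\phi\geq0$, the conditional mean of $\en(\phi)$ given the positions is $\en(\int\phi\,\dd\mu)$. By Step~1, it is then enough to check (LLN) on a family with dense span in $L^1(\pi)$. Take $\phi=\phi_0\prod_{j\in J}\omega_j$, where $\phi_0$ is a bounded function of the position and $J$ is finite. The case $J=\emptyset$ is Step~1. If $k\in J$, then $|S_t\phi|\leq\|\phi_0\|_\infty\psi^k_t$. As $n\to\infty$, Lemma~\ref{lem:finite} and Step~1 give $W_t\to1$, $\eta_t(\phi)-\eta_0(S_t\phi)\to0$ and $\eta_0(\psi^k_t)\to\pi_0(\psi_t^k)$. The last limit vanishes as $t\to\infty$. Hence $\en(\phi)\to0=\pi(\phi)$.

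\emph{Step~4: a common sign.} Let $n=n_k=\lfloor\ell_k^{-11/20}\ee^{\ell_k}\rfloor$ and $T=kn$, and let $k\to\infty$. The probability that some particle visits $\bigcup_{j\geq k}I_j$ during $[0,T]$ is at most
\[
 \sum_{j\geq k}na_j(T+\ell_j)\leq Ck\ell_k^{-1/10}\to0 .
\]

Let $H^i_t$ be the time spent outside $o$ during $[0,t]$ by the ancestral line of particle $i$ at time $t$, and let $U_t=\sum_iV(X^i_t)\ee^{H^i_t/4}$. Counting the copies that it produces, the term of a particle on a segment grows at rate at most $-3/2+1/4+q<0$. The term of a particle at $o$ grows at rate at most $-q+q+1/100$. Thus $\E[U_T]\leq Cn\ee^{T/100}$, and
\[
 \Pr\big(\max_iH^i_T>T/4\big)\leq Cn\ee^{T/100-T/16}\to0 .
\]

Relocations from $o$ to $o$ do not affect positions. We may generate them by separate Poisson clocks, of rate $q/(n-1)$ per ordered pair, which are independent of the positions and of the other relocations. Trace two given particles backwards from time $T$. While their ancestors are distinct and both at $o$, they merge at rate $2q/(n-1)\geq2/n$. So the probability that they spend a time at least $T/2$ in this situation is at most $\ee^{-T/n}=\ee^{-k}$. If $\max_iH^i_T\leq T/4$ and the ancestors at time $0$ are distinct, they do spend such a time.

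Together, these three estimates show that any two given particles have the same sign $\omega_k$ at time $T$ with probability $1-o(1)$, uniformly over the pair. Hence $\E[\en(\omega_k)^2]\to1$.

Flipping all the $\omega_k$ preserves the law and changes $\en(f)$ by $-2c_k\en(\omega_k)$. Therefore
\[
 \Pr\big(|\en(f)|\geq c_k/2\big)\geq\tfrac12\,\Pr\big(|\en(\omega_k)|\geq1/2\big)\to\tfrac12 .
\]
Since $n_kc_k^2\sim\ell_k^{1/20}\to\infty$, the sequence $\xi^n(f)$ is not tight. \qed

\appendix
\section{Complements on martingales and semigroups}\label{app}

\begin{proposition}[Martingales]\label{prop:mart}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \textup{(\cite{vBE})} For martingale differences $d_k$ and $p\in[1,2]$, $\E|\sum_kd_k|^p\leq2\sum_k\E|d_k|^p$.
\item \textup{(\cite[Theorem~7.1.4]{EK})} Let $M^n$ be c\`adl\`ag martingales on $[0,T]$, started from $0$, whose jumps are bounded by constants tending to $0$. If $[M^n]_t\to c(t)$ in probability for each $t$, with $c$ continuous and deterministic, then $M^n_T$ converges in distribution to $\mathcal N(0,c(T))$.
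\end{enumerate}
\end{proposition}

\begin{proposition}[Uniform boundedness]\label{prop:fa}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \textup{(Banach--Steinhaus, \cite[Theorem~2.6]{Rud})} Let $\xi^n$ be linear maps from a Banach space to the real random variables, each continuous in probability. If $(\xi^n(f))_n$ is tight for every $f$, then $\xi^n(f_n)\to0$ in probability whenever $f_n\to0$.
\item \textup{(Datko~\cite{Dat})} If a strongly continuous semigroup $(S_t)$ on a Hilbert space satisfies $\int_0^\infty\|S_tf\|^2\dd t<\infty$ for every $f$, then $\|S_t\|\leq C\ee^{-\gamma t}$ for some $C,\gamma>0$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Drift criterion, \cite{MT,DMT}]\label{prop:drift}
Consider a Markov process without killing, with semigroup $(P_t)$ and extended generator $L$. Let $U\geq1$ and $c,d>0$. Assume one of the following conditions.
\begin{enumerate}[label=(\alph*)]
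\item The process is an irreducible chain on a countable space, $U$ has finite sublevel sets, and $LU\leq-cU+d$.
\item The process is a nonexplosive Borel right process, it has a holding state $o$ accessible from every point, and $LU\leq-cU+d\mathbf 1_{\{o\}}$.
\end{enumerate}
Then the process does not explode, $P_tU\leq\ee^{-ct}U+d/c$, and there is a unique invariant probability $\nu$, which satisfies $\nu(U)\leq d/c$. Moreover, there are $C,\gamma>0$ such that $|P_t\phi-\nu(\phi)|\leq C\ee^{-\gamma t}U$ whenever $|\phi|\leq U$.
\end{proposition}

\end{document}
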